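# Inductive Dimensions of Products

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $X$ and $Y$ be compact Hausdorff spaces. Filippov showed that $\operatorname{ind}(X\times Y)$ can exceed $\operatorname{Ind}X+\operatorname{Ind}Y$. We show that the excess can be arbitrarily large. Whenever $1\le m\le n$, there are $X,Y$ with $\operatorname{ind}X=\operatorname{Ind}X=m$, $\operatorname{ind}Y=\operatorname{Ind}Y=n$, and $\operatorname{ind}(X\times Y)\ge n+2m-1$. For $m=n$ the excess has the largest possible order of growth, and for $m=n=2$ the bound is the exact maximum. We also build an $X$ with $\operatorname{Ind}X=2$ and $\operatorname{Ind}(X\times[0,1])\ge4$. All these spaces are first countable uniform Eberlein compacta.

## §0. Introduction.

All spaces are Hausdorff, and $I=[0,1]$. A *partition* between disjoint closed sets $E,F$ is a closed set whose complement is the union of two disjoint open sets, its *sides*, containing $E$ and $F$ respectively. The empty space has dimension $-1$. For $n\ge0$, $\operatorname{Ind}X\le n$ means that any two disjoint closed sets have a partition with $\operatorname{Ind}\le n-1$. Requiring this only when $E$ is a point defines $\operatorname{ind}$.

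For nonempty compact metric spaces, the dimension of a product is at most the sum of the dimensions of the factors. Without metrizability this fails:

**0.1. Theorem** (Filippov [7]). There are compact $X,Y$ with $\operatorname{ind}X=\operatorname{Ind}X=1$, $\operatorname{ind}Y=\operatorname{Ind}Y=2$, and $\operatorname{ind}(X\times Y)\ge4$.

Later work bounded the failure from above. Pasynkov [11] showed that a product of two compacta of finite $\operatorname{Ind}$ has finite $\operatorname{Ind}$. Chatyrko and Kozlov [4], and Chatyrko and Hattori [3], bounded $\operatorname{ind}(X\times Y)$ by roughly twice the sum. Two questions remain. Can the excess over the sum be arbitrarily large? And can the inequality for $\operatorname{Ind}$ fail when one factor is just $I$? We know of no earlier compact example with excess greater than $1$, or with a metrizable factor. (We recall reports of variants of Theorem 0.1 in D. V. Malykhin's 1999 thesis, which we have not seen.)

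The answer to both questions is yes. In §2, we produce, for each $n\ge1$, a compact $X$ with
$$\operatorname{ind}X=\operatorname{Ind}X=n,\qquad \operatorname{Ind}X^2\ge\operatorname{ind}X^2\ge3n-1 .$$
In §3, we produce a compact $X$ with $\operatorname{Ind}X=2$ and $\operatorname{Ind}(X\times I)\ge4$. In §4, we give upper bounds which show how far these results could be improved.

The method comes from the paper of Hart and Kunen on locally constant functions [8]. They list the $\mathfrak c=2^{\aleph_0}$ functions to be defeated and reserve uncountably many Cantor sets for each one, all disjoint. Over each Cantor set they glue a new piece, in its own perpendicular direction in a Hilbert space. A continuous function cannot act independently in uncountably many of these directions, and the disjointness keeps the space first countable. We apply this scheme to partitions of a product in place of functions. The tools are set up in §1.

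Several other ingredients have a history. Gluing many copies of a space over a retract to raise $\operatorname{ind}$ goes back to Vopěnka [12]; see also Chatyrko [1] and Krzempek [9]. The first two-dimensional union of two one-dimensional compacta is due to Lokucievskiĭ [10]. The idea of forcing such a union into a partition is taken from Filippov's examples [6, 7].

## §1. Perpendicular Directions.

We use the following standard facts; see [5]. For compact spaces, $\operatorname{ind}\le\operatorname{Ind}$, and neither increases on passing to a closed subspace. Both equal $\dim$ on compact metric spaces. A finite union of zero-dimensional compacta is zero-dimensional, so for compact spaces $\operatorname{ind}\le1$ implies $\operatorname{Ind}\le1$.

Suppose $K,T$ are compact, $T$ is zero-dimensional, and $E,F\subseteq K\times T$ are disjoint and closed. By compactness,

$(*)$ $T$ splits into finitely many clopen sets $N$ such that $E\cap(K\times N)$ and $F\cap(K\times N)$ have disjoint projections to $K$.

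By induction, $\operatorname{Ind}(K\times T)\le\operatorname{Ind}K$. Likewise, $\operatorname{ind}(K\times T)\le\operatorname{ind}K$.

Let $\mathcal E$ be the class of first countable uniform Eberlein compacta, that is, first countable spaces homeomorphic to weakly compact subsets of Hilbert spaces. It is closed under closed subspaces, finite sums and products, and one-point compactifications of countable sums. By Arhangel'skiĭ's theorem, its members have at most $\mathfrak c$ points.

Let $C\subset I$ be the Cantor set. By transfinite induction, split $C$ into $\mathfrak c$ sets, each of which meets every nonempty open subset of $C$ in an uncountable set. Call these sets the *classes*.

**1.1. Definition.** Suppose $W\in\mathcal E$ and, for each $c\in C$, $f_c:O_c\to W$ is continuous, where $O_c\in\mathcal E$ may be empty. Place $W$ and the $O_c$ in the unit balls of mutually perpendicular subspaces of a Hilbert space. Take unit vectors $\vec b$ and $\vec e_c$ $(c\in C)$, perpendicular to these subspaces and to each other. Then $W[O_c]$ is the set of all vectors
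$$w+c\vec b\quad(w\in W,\ c\in C)\qquad\text{and}\qquad f_c(x)+c\vec b+\vec e_c+x\quad(c\in C,\ x\in O_c),$$
with the weak topology. The vectors of the first kind form the *base*, which we identify with $W\times C$. We identify $x\in O_c$ with the corresponding vector of the second kind. Perpendicular projection gives a retraction $\pi$ onto the base, with $\pi(x)=(f_c(x),c)$ for $x\in O_c$.

**1.2. Lemma.** $W[O_c]\in\mathcal E$, and each $O_c$ is clopen in it.

**Proof.** The $\vec e_c$ coordinate is $1$ on $O_c$ and $0$ elsewhere, so $O_c$ is clopen. An ultrafilter containing some $O_c$ converges there. Along any other ultrafilter, $x-\pi(x)$ tends weakly to $0$, so the ultrafilter converges to the limit of its image in the base. This proves compactness. A point $(w,c)$ of the base equals $\pi^{-1}\{(w,c)\}\setminus O_c$, which is a $G_\delta$. Points of the $O_c$ are also $G_\delta$ sets, so the space is first countable. ∎

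The next lemma plays the role of Lemma 4.9 of [8]. In it, $X=W[O_c]$, with base $B$. The second factor $Y$ is either a space $W'[O'_c]$, with base $B'$ and retraction $\pi'$, or else $I$. In the latter case, $B'=I$, $\pi'$ is the identity, and each $O'_c$ is empty.

**1.3. Lemma.** Let $Z\subseteq X\times Y$ be closed, let $U$ be relatively open in $Z$, and let $H\subseteq U\cap(B\times B')$ be $\sigma$-compact. Then for all but countably many $c$, $U$ contains every $(x,y)\in Z$ such that $x\in O_c$, $y\in B'\cup O'_c$, and $(\pi x,\pi'y)\in H$.

**Proof.** We may assume that $H$ is compact. The set of $(x,y)\in Z\setminus U$ with $(\pi x,\pi'y)\in H$ is compact and misses $B\times B'$. Hence it is covered by the open sets $O_c\times Y$ and $X\times O'_c$ for finitely many $c$. Every other $c$ works. ∎

Lemma 1.3 will give our lower bounds. For upper bounds, let $P$ be a partition in $W$ with sides $U,V$. A *lift* of $P$ to $O_c$ is a partition $P_c$ in $O_c$ whose sides $U_c,V_c$ contain $f_c^{-1}(U)$ and $f_c^{-1}(V)$ respectively. Then $f_c(P_c)\subseteq P$, so $P[P_c]$ is a closed subspace of $W[O_c]$.

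**1.4. Lemma.** Let $h\ge0$, and suppose $\operatorname{Ind}O_c\le h$ for all $c$. Suppose that any two disjoint closed subsets of $W$ have a partition $P$, with lifts $P_c$, such that $\operatorname{Ind}P[P_c]\le h-1$. Then $\operatorname{Ind}W[O_c]\le h$.

**Proof.** Let $E,F\subseteq W[O_c]$ be disjoint and closed. Choose disjoint closed neighborhoods $E_0,F_0$, in the base, of their traces on the base. By compactness, $E\subseteq\pi^{-1}(E_0)$ and $F\subseteq\pi^{-1}(F_0)$ outside finitely many $O_c$. In each of these finitely many clopen sets, separate $E$ from $F$ using $\operatorname{Ind}O_c\le h$. Let $X'$ be the rest of the space.

Apply $(*)$ to $E_0,F_0$. For each resulting $N\subseteq C$, take $P$ and its lifts for the two projections. The sets $\pi^{-1}(U\times N)\cup\bigcup_{c\in N}U_c$ and $\pi^{-1}(V\times N)\cup\bigcup_{c\in N}V_c$ are open and disjoint. In the clopen set $X'\cap\pi^{-1}(W\times N)$, they give a partition between $E$ and $F$ which is a closed subset of $P[P_c]$. The finite sum of all these partitions has $\operatorname{Ind}\le h-1$. ∎

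We also need the following known fact.

**1.5. Lemma.** Let $X,Y$ be compact with $\operatorname{ind}\le1$, and let $F\subseteq X$ and $G\subseteq Y$ be closed with $\operatorname{ind}\le0$. Then $\operatorname{ind}\big((F\times Y)\cup(X\times G)\big)\le1$. Hence $\operatorname{ind}(X\times Y)\le2$.

**Proof.** Given an open $O\ni x$, choose $F_1$ clopen in $F$ with $F\cap\{x\}\subseteq F_1\subseteq O$. Use $\operatorname{Ind}X\le1$ to separate $\{x\}\cup F_1$ from $(X\setminus O)\cup(F\setminus F_1)$. This gives a small $U\ni x$ whose boundary has dimension $\le0$ and misses $F$. Choose $V\subseteq Y$ in the same way. The boundary of $U\times V$ meets $(F\times Y)\cup(X\times G)$ inside $(\partial U\times G)\cup(F\times\partial V)$, which has dimension $\le0$. The last assertion follows by considering boundaries of rectangles. ∎

## §2. Making $\operatorname{ind}(X\times Y)$ Large.

**2.1. Theorem.** If $1\le m\le n$, there are $X,Y\in\mathcal E$ with $\operatorname{ind}X=\operatorname{Ind}X=m$, $\operatorname{ind}Y=\operatorname{Ind}Y=n$, and
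$$\operatorname{ind}(X\times Y)\ge n+2m-1 .$$
If $m=n$, we may take $X=Y$.

The plan is to make three successive partitions cost only one dimension in each factor. The first will contain a set $(F\times Y)\cup(X\times G)$, shaped like the boundary of a rectangle. The second will contain a product in which one factor is a union of two lower-dimensional sets. The third will be spent on reducing that union to a single such set.

All three steps use one construction. Below, a subscript $J\subseteq\{0,1\}$ denotes the union over $i\in J$.

**2.2. Lemma.** Let $K,L\in\mathcal E$ be covered by closed sets $K_i^-,K_i^+$ and $L_j^-,L_j^+$ respectively, where $i,j\in\{0,1\}$. Let $\emptyset\ne R\subseteq\{0,1\}^2$, and put
$$Q=\bigcup_{(i,j)\in R}\big((K_i^+\times L_j^-)\cup(K_i^-\times L_j^+)\big),\qquad Q_{ij}=Q\cap(K_i^-\times L_j^-).$$
Then there are $X,Y\in\mathcal E$, covered by closed sets $X_0,X_1$ and $Y_0,Y_1$, each containing an arc, such that:

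(a) If $J\ne\emptyset$, $h\ge1$, $\operatorname{Ind}(K_J^-\cup K_J^+)\le h$, and $\operatorname{Ind}(K_J^-\cap K_J^+)\le h-1$, then $\operatorname{Ind}X_J\le h$. The same holds for $L$ and $Y$.

(b) The space $Z=\bigcup_{(i,j)\in R}X_i\times Y_j$ has $\operatorname{ind}Z\ge1+\min_{(i,j)\in R}\operatorname{ind}Q_{ij}$.

We first derive the theorem from this lemma. In each application, sets $K_i^\pm,L_j^\pm$ which are not mentioned are empty. In the next two lemmas, assume that $a,b\ge1$ and that $A,B\in\mathcal E$ satisfy
$$\operatorname{Ind}A\le a,\qquad\operatorname{Ind}B\le b,\qquad\operatorname{ind}(A\times B)\ge k .$$

**2.3. Lemma.** There are $A^*,B'\in\mathcal E$ with $\operatorname{Ind}A^*\le a+1$, $\operatorname{Ind}B'\le b$, and $\operatorname{ind}(A^*\times B')\ge k+1$, such that $A^*$ is the union of closed sets $A_0,A_1$, each containing an arc and having $\operatorname{Ind}\le a$.

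**Proof.** Let $K$ be the sum of two copies of $A$. Let $K_0^-=K_1^+$ be the first copy and $K_1^-=K_0^+$ the second. Let $L=L_0^-=B$ and $R=\{(0,0),(1,0)\}$. Then $Q=K\times B$, so $Q_{00}$ and $Q_{10}$ are copies of $A\times B$. Also $K_i^-\cap K_i^+=\emptyset$ for each $i$. Apply Lemma 2.2, and take $A^*=X$, $A_i=X_i$, and $B'=Y_0$. ∎

**2.4. Lemma.** There are $\hat X,\hat Y\in\mathcal E$ with $\operatorname{Ind}\hat X\le a+1$, $\operatorname{Ind}\hat Y\le b+1$, and $\operatorname{ind}(\hat X\times\hat Y)\ge k+3$.

**Proof.** Take $A^*=A_0\cup A_1$ and $B'$ from Lemma 2.3. Apply that lemma again with the factors exchanged, to get $A'$ and $B^*=B_0\cup B_1$. Now use Lemma 2.2 with $K=A^*\oplus A'$, $L=B^*\oplus B'$, $R=\{(0,1),(1,0)\}$, and
$$K_0^-=A^*,\qquad K_0^+=A_0\cup A',\qquad K_1^-=A_1\cup A',$$
$$L_0^-=B^*,\qquad L_0^+=B_0\cup B',\qquad L_1^-=B_1\cup B'.$$
Here $Q=(K_0^+\times L_1^-)\cup(K_1^-\times L_0^+)$. The first term contains $A_0\times B'$ and $A'\times B_1$. The second contains $A_1\times B'$ and $A'\times B_0$. Thus $Q_{01}\supseteq A^*\times B'$ and $Q_{10}\supseteq A'\times B^*$.

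Put $F=X_1$ and $G=Y_1$. By (b),
$$\operatorname{ind}\big((F\times Y)\cup(X\times G)\big)\ge k+2 .$$
By (a) with $J=\{1\}$, $\operatorname{Ind}F\le a$. For $J=\{0,1\}$ we have $K_J^-\cap K_J^+=A_0\oplus A'$, so $\operatorname{Ind}X\le a+1$. Similarly, $\operatorname{Ind}G\le b$ and $\operatorname{Ind}Y\le b+1$.

Finally, use Lemma 2.2 with $K=K_0^-=X$, $K_0^+=F$, $L=L_0^-=Y$, $L_0^+=G$, and $R=\{(0,0)\}$. Then $Q_{00}=(F\times Y)\cup(X\times G)$. The two new spaces with index $0$ serve as $\hat X$ and $\hat Y$. ∎

**Proof of Theorem 2.1.** Start with $A=I$, $B=I^{n-m+1}$, and $k=n-m+2$. Applying Lemma 2.4 $m-1$ times gives factors with $\operatorname{Ind}$ at most $m$ and $n$, whose product has $\operatorname{ind}\ge n+2m-1$. Add $I^m$ and $I^n$ as summands to make the dimensions of the factors exact. If $m=n$, replace both factors by their sum. ∎

We now carry out the construction for Lemma 2.2.

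Fix $r:\omega\to(0,1)$ and $\tau:\omega\to\{0,1\}$ so that $r(\tau^{-1}\{i\})$ is dense for each $i$. For $d\in\omega$, let $D_d$ be a copy of $K^-_{\tau(d)}$. Let
$$W=(I\times\{\infty\})\cup\bigcup_d\big(\{r(d)\}\times D_d\big),$$
a closed subspace of the product of $I$ with the one-point compactification of $\bigoplus_dD_d$. We regard $I$ and the $D_d$ as subsets of $W$. Each $D_d$ is clopen, and the sets $D_{d_k}$ converge to $s\in I$ whenever $d_k\to\infty$ and $r(d_k)\to s$. Let $W_i=I\cup\bigcup\{D_d:\tau(d)=i\}$. Define $D'_e$, $W'$, and $W'_j$ from $L$ in the same way.

A *pair* is a $(d,e)\in\omega^2$ whose *type* $(\tau(d),\tau(e))$ lies in $R$. Its *position* is $(r(d),r(e))$. A sequence of pairs $(d_k,e_k)$ *tends to* $(s,t)$ iff $d_k,e_k\to\infty$ and the positions converge to $(s,t)$.

A *labelling* gives each pair a point $(x_{de},y_{de})\in D_d\times D'_e$ and one of the labels *in* or *out*. Let $M$ be the compact set of points to which some sequence of in-pairs tends. The labelling is *proper* iff $\emptyset\ne M\subseteq[0,1)^2$.

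**2.5. Lemma.** For a proper labelling, there are $s,t<1$, $S^-\in\{[0,s],(s,1]\}$, and $T^-\in\{[0,t],(t,1]\}$ such that, with $S^+=(s,1]$ and $T^+=(t,1]$, there are sequences of the following kinds tending to $(s,t)$:

(1) A sequence of in-pairs, all of one type, with positions in $S^-\times T^-$.

(2) For each type in $R$, a sequence of out-pairs of that type with positions in $S^+\times T^-$, and another with positions in $S^-\times T^+$.

**Proof.** Let $(s,t)$ be the lexicographically largest point of $M$. Passing to a subsequence gives (1). Since $r$ takes values in $(0,1)$, the intervals $S^-$ and $T^-$ are nondegenerate.

If $s'>s$, then $(s',t)\notin M$. So all pairs with $d,e$ large and position near $(s',t)$ are out. Among these are pairs of each type with position in $S^+\times T^-$. Letting $s'$ decrease to $s$ gives the first sequence in (2). For the second, use the points $(s,t')\notin M$ with $t'>t$. ∎

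Merge these finitely many sequences into one sequence $(d_k,e_k)$. Let the signs $(\varepsilon_k,\delta_k)$ be $(-,-)$, $(+,-)$, or $(-,+)$, according as the $k$-th term was chosen for $S^-\times T^-$, $S^+\times T^-$, or $S^-\times T^+$. Define
$$O=(K\times\{\infty\})\cup\bigcup_k\big(K^{\varepsilon_k}_{\tau(d_k)}\times\{k\}\big)\subseteq K\times(\omega\cup\{\infty\}).$$
Call the set with index $k$ the *$k$-th piece*. Define a continuous $f:O\to W$ by sending $K\times\{\infty\}$ to $s$ and the $k$-th piece to $x_{d_ke_k}$. Define $f':O'\to W'$ in the same way from $L$, $t$, $\delta_k$, $e_k$, and $y_{d_ke_k}$.

A *code* assigns to each pair $(d,e)$ a locally constant map from $C$ into $D_d\times D'_e\times\{\text{in},\text{out}\}$. A code thus determines a labelling at each $c\in C$. There are at most $\mathfrak c$ codes, so we may give each code its own class. If $c$ lies in the class of a code, and the labelling of that code at $c$ is proper, build $O_c,f_c,O'_c,f'_c$ from this labelling. For all other $c$, let $O_c=O'_c=\emptyset$.

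Set $X=W[O_c]$ and $Y=W'[O'_c]$. For nonempty $O_c$, let $O_{c,i}$ consist of $(K_i^-\cup K_i^+)\times\{\infty\}$ and the pieces with $\tau(d_k)=i$; otherwise let $O_{c,i}=\emptyset$. Put $X_i=W_i[O_{c,i}]$, and define $Y_j$ similarly.

**Proof of Lemma 2.2(a).** We apply Lemma 1.4 to $X_J=W_J[O_{c,J}]$. Each $O_{c,J}$ is closed in $(K_J^-\cup K_J^+)\times(\omega\cup\{\infty\})$, so it has $\operatorname{Ind}\le h$.

Let $E,F\subseteq W_J$ be disjoint and closed. Choose a partition in $I$ between $E\cap I$ and $F\cap I$ which is a finite set $\Lambda\subset(0,1)$ missing the range of $r$. Put each $D_d\subseteq W_J$ on the side containing $r(d)$. By compactness, this separates $E$ from $F$ except in finitely many $D_d$. In each exceptional $D_d$, use instead a partition $P_d$ with $\operatorname{Ind}P_d\le h-1$. We obtain a partition $P=\Lambda\cup\bigcup P_d$ in $W_J$.

We lift $P$ to a nonempty $O_{c,J}$. Each piece is clopen and maps to one point. It goes to the side containing that point, or to the first side if the point lies in some $P_d$; the latter happens only finitely often. It remains to place the fiber at $\infty$.

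If almost all pieces go to the same side, put this fiber there too, and let $P_c=\emptyset$. When $s\notin\Lambda$, we use the side containing $s$. Otherwise, we must have $s\in\Lambda$ and $S^-=[0,s]$. Then almost all pieces with $\varepsilon_k=-$ go to one side, and almost all with $\varepsilon_k=+$ go to the other. Add $(K_J^-\setminus K_J^+)\times\{\infty\}$ to the former side and $(K_J^+\setminus K_J^-)\times\{\infty\}$ to the latter. Both sides are open, and $P_c=(K_J^-\cap K_J^+)\times\{\infty\}$.

Now $P[P_c]$ is the sum of $\Lambda[P_c]$ and finitely many spaces $P_d\times C$. The latter have $\operatorname{Ind}\le h-1$. So does $\Lambda[P_c]$, by Lemma 1.4 with empty partitions. The proof for $Y$ is the same. ∎

**Proof of Lemma 2.2(b).** Fix $c_0\in C$, and let $z=((0,c_0),(0,c_0))\in Z$. Let $F\subseteq Z$ be the set of points $((s,c),(t,c'))$ with $s,t\in I$ and $\max(s,t)=1$. Let $P$ be a partition in $Z$, with sides $U\ni z$ and $V\supseteq F$. It suffices to find a copy of some $Q_{ij}$, with $(i,j)\in R$, inside $P$.

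If $P$ contains $(D_d\times\{c\})\times(D'_e\times\{c\})$ for some pair $(d,e)$ and some $c$, we are done. So assume that each of these sets meets $U\cup V$. Since $U,V$ are open and $C$ is compact, there is a code with the following property: for every $c$ and every pair, the point $((x_{de},c),(y_{de},c))$ lies in $U$ if the label at $c$ is in, and lies in $V$ if it is out.

For $c$ near $c_0$, we have $((0,c),(0,c))\in U$, so the labelling at $c$ has $(0,0)\in M$. Since $F\subseteq V$, this labelling is proper.

The points labelled in, taken over all $c$ and all pairs, form a $\sigma$-compact subset of $U$. Those labelled out form a $\sigma$-compact subset of $V$. Choose $c$ near $c_0$, in the class of our code, and outside the countable sets which Lemma 1.3 gives for these two sets. The product of the $k$-th pieces of $O_c$ and $O'_c$ lies in $Z$. By the choice of $c$, it lies in $U$ if $(d_k,e_k)$ is in, and in $V$ if it is out.

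Let $k\to\infty$, and identify the product of the two fibers at $\infty$ with $K\times L$. Sequence (1) of Lemma 2.5 gives $K_i^-\times L_j^-\subseteq\overline U$, where $(i,j)$ is its type. The sequences (2) give $Q\subseteq\overline V$. Hence $Q_{ij}\subseteq\overline U\cap\overline V\subseteq P$. ∎

## §3. On Products with an Interval.

**3.1. Theorem.** There is an $X\in\mathcal E$ with $\operatorname{ind}X=\operatorname{Ind}X=2$ and $\operatorname{Ind}(X\times I)\ge4$.

Informally, $X$ is a square in which only countably many curves make good partitions. Switching from one such curve to another exposes a two-dimensional set. Within $X$ there is never a need to switch. In $X\times I$, however, a path can pass over itself, and its projection cannot then follow a single curve.

Apply Lemma 2.3 to $I\times I$, and call the resulting union $A=A_0\cup A_1$. Each $A_i$ contains an arc and has $\operatorname{Ind}\le1$. By Lemma 1.5, $\operatorname{Ind}A=2$.

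Let $\Delta=[-1,2]^2$. Fix a countable family $\Gamma$ of *curves*. Each curve is a finite disjoint union of simple closed polygons, and is a partition of the plane with two specified sides. We require that distinct curves have finite intersection, and that any two disjoint closed subsets of $\Delta$ lie on opposite sides of some curve. To get $\Gamma$, list a countable cofinal family of pairs of disjoint closed sets, and choose the curves inductively in general position. A *crossing* is a point on two or more curves; there are only countably many.

In $\Delta\times I$, consider the two bars
$$[0,1]\times[.4,.6]\times[0,.2]\qquad\text{and}\qquad[.4,.6]\times[0,1]\times[.8,1].$$
Join one end of the first to one end of the second by a bent rod which otherwise lies outside $I^3$. The union $N$ is a polyhedral copy of $I^3$. We take the two free ends as its third pair of opposite faces, with the third coordinate running along the first bar, the rod, and the second bar in turn. Below, *projection* means projection to $\Delta$.

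**3.2. Lemma.** Let $P$ be a partition in $N$ between the first pair of faces, and let $Q$ be a partition in $P$ between the traces of the second pair. Then $Q$ contains a nondegenerate continuum whose projection is contained in no curve.

**Proof.** Three partitions of a cube between its three pairs of opposite faces have a common point, and partitions in closed subsets of a metric space extend to the whole space [5]. Hence $Q$ contains a continuum meeting both free ends. This continuum has a subcontinuum running the length of each bar.

Suppose its projection lies in a curve $\gamma$. Then $\gamma$ contains an arc crossing $[0,1]\times[.4,.6]$ from left to right, and an arc crossing $[.4,.6]\times[0,1]$ from bottom to top. These arcs meet, but neither contains an endpoint of the other. That is impossible in a $1$-manifold. ∎

We next describe the spaces to be attached. Let $\Omega_k=\{k\}\cup\{(k,l):l\in\omega\}$ be a sequence converging to $k$, and let $\Omega$ be the one-point compactification of $\bigoplus_k\Omega_k$.

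A *pattern* consists of indices $i_k\in\{0,1\}$ and a continuous $g:\Omega\to\Delta$ such that no $g(k,l)$ lies on a curve. A set of integers is *quiet* for $\gamma$ iff, for all but finitely many $k$ in the set, the $g(\Omega_k)$ lie on one and the same side of $\gamma$. A pattern is *admissible* iff one of the following holds:

**(A1)** $\omega$ is quiet for every curve.

**(A2)** $g(\infty)$ is a crossing, and for every curve, at least one of $\{k:i_k=0\}$ and $\{k:i_k=1\}$ is quiet.

A pattern determines
$$O=(A\times\{\infty\})\cup\bigcup_k(A_{i_k}\times\Omega_k)\subseteq A\times\Omega,$$
and the map $f:O\to\Delta$ given by $f(a,u)=g(u)$.

**3.3. Lemma.** If each $O_c$ is empty or comes from an admissible pattern, then $\operatorname{Ind}\Delta[O_c]\le2$.

**Proof.** Since $\Omega$ is zero-dimensional, $\operatorname{Ind}O_c\le2$. Fix $\gamma\in\Gamma$, and let $P=\gamma\cap\Delta$. By Lemma 1.4, it suffices to find lifts with $\operatorname{Ind}P[P_c]\le1$.

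Start with the preimages of the two sides of $\gamma$. If $g(\infty)\notin\gamma$, leave them unchanged. If $g(\infty)\in\gamma$ and (A1) holds, add $A\times\{\infty\}$ to the side given by quietness. In both cases, $P_c$ is a finite union of sets $A_{i_k}\times\{k\}$.

In the remaining case, $g(\infty)$ is a crossing on $\gamma$, and some $\{k:i_k=i\}$ is quiet. Add $(A\setminus A_{1-i})\times\{\infty\}$ to the corresponding side, which stays open. Then $P_c$ is the sum of a closed subset of $A_{1-i}\times\Omega$ and finitely many sets $A_i\times\{k\}$.

In all cases, $\operatorname{Ind}P_c\le1$. Moreover, if $x\in P$ is not a crossing, then $f_c^{-1}(x)\cap P_c$ is a union of sets $A_{i_k}\times\{k\}$, and so is open in $P_c$. Any two disjoint closed subsets of $P$ have a partition $\Lambda$ consisting of finitely many non-crossings. Adding the preimage of $\Lambda$ to one side, we lift $\Lambda$ to the empty partition of each $P_c$. Since $\operatorname{Ind}(\Lambda\times C)\le0$, Lemma 1.4 gives $\operatorname{Ind}P[P_c]\le1$. ∎

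For the next lemma, suppose that

$(\dagger)$ $P,Q$ are as in Lemma 3.2, with sides $U,V$ and $U',V'$ respectively, and $\dim P\le2$, $\dim Q\le1$.

A *spike* is a convergent sequence in $N$ whose terms lie alternately in $U$ and $V$ and project into no curve. Its limit is its *tip*. If the projections of a sequence of spikes shrink to a point $p$, they define a continuous $g:\Omega\to\Delta$ with $g(\infty)=p$. Given also indices $i_k$, let $\Theta_i$ be the closed set of all $t\in I$ such that $(p,t)$ is a subsequential limit both of tips in $U'$ with index $i$ and of tips in $V'$ with index $i$.

**3.4. Lemma.** Assuming $(\dagger)$, there are spikes and indices defining an admissible pattern such that either $\Theta_0\cap\Theta_1\ne\emptyset$ or $\Theta_0$ contains an interval.

**Proof.** Since $\dim P\le2$, $U\cup V$ is dense in $N$. So $P^*=\overline U\cap\overline V$ is also a partition between the first pair of faces. Each point of $P^*$ is the tip of arbitrarily small spikes.

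Next, $U'\cup V'$ is dense in $P^*$. Otherwise, some point of $P^*$ has a cube neighborhood in $N$ which meets $P^*$ only within $Q$. This cube meets both sides of $P^*$, so it is separated by a closed set of dimension $\le1$, which is impossible [5]. Therefore
$$Q^*=\overline{U'\cap P^*}\cap\overline{V'\cap P^*}$$
is a partition in $P^*$ between the traces of the second pair of faces.

For finite $\Phi\subseteq\Gamma$, let $M_\Phi$ be the set of $z\in N$ such that every neighborhood of $z$ contains points $z'\in U'\cap P^*$ and $z''\in V'\cap P^*$ whose projections lie on the same side of each curve in $\Phi$. These sets are compact and decrease as $\Phi$ grows, and $M_\emptyset=Q^*$. Put
$$T_*=\bigcap_\Phi M_\Phi,\qquad T_\gamma=\bigcap\{M_\Phi:\gamma\notin\Phi\}.$$

Given $z\in T_\gamma$, choose pairs $z',z''$ converging to $z$, for finite sets $\Phi$ increasing to $\Gamma\setminus\{\gamma\}$. By a diagonal argument, pass to a subsequence along which the side of each curve other than $\gamma$ is eventually constant. Small spikes with these tips then form a sequence which is quiet for every curve except possibly $\gamma$. If $z\in T_*$, the same argument gives a sequence quiet for all curves.

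*Case 1: $T_*\ne\emptyset$.* Use the sequence just described twice, once with each index. Then (A1) holds and $\Theta_0\cap\Theta_1\ne\emptyset$.

From now on, assume $T_*=\emptyset$. Then $T_\gamma$ projects into $\gamma$, since any other point of $T_\gamma$ would lie in $T_*$. Also, by compactness, some $M_\Psi$ is empty, so $T_\gamma=\emptyset$ for all $\gamma$ outside the finite set $\Psi$.

*Case 2: There is a $z\in T_\gamma\cap T_\delta$ with $\gamma\ne\delta$.* Then $z$ projects to a crossing. Give index $0$ to the sequence for $\gamma$ and index $1$ to the sequence for $\delta$. Then (A2) holds and $\Theta_0\cap\Theta_1\ne\emptyset$.

*Case 3: The $T_\gamma$ are pairwise disjoint.* Apply Lemma 3.2 to $P^*,Q^*$, to get a continuum $K\subseteq Q^*$. It lies in no single $T_\gamma$, so by connectedness it is not covered by these finitely many disjoint closed sets. The nonempty relatively open set $K\setminus\bigcup_\gamma T_\gamma$ contains a nondegenerate continuum $K'$.

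A point of $Q^*$ whose projection lies on no curve other than $\gamma$ belongs to $T_\gamma$. Hence $K'$ projects into the countable set of crossings, and so $K'=\{p\}\times[t_1,t_2]$ for some crossing $p$. Let the sequence $(u_n)$ list a countable dense subset of $[t_1,t_2]$, with each element repeated infinitely often. Within distance $2^{-n}$ of $(p,u_n)$, choose one spike with tip in $U'$ and one with tip in $V'$. Give all these spikes index $0$. Then (A2) holds, because index $1$ never occurs, and $\Theta_0\supseteq[t_1,t_2]$. ∎

**Proof of Theorem 3.1.** There are $\mathfrak c$ quadruples of Borel subsets of $N\times C$. Give each one its own class. Suppose $c$ lies in the class of a quadruple whose sections at $c$ are sides $U,V,U',V'$ as in $(\dagger)$. Then let $O_c$ come from the pattern given by Lemma 3.4. For other $c$, let $O_c=\emptyset$.

Let $X=\Delta[O_c]$. By Lemma 3.3, and since $X$ contains a square, $\operatorname{ind}X=\operatorname{Ind}X=2$.

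Let $q:X\times I\to\Delta\times I$ be the natural map, and let $Z=q^{-1}(N)$. The part of $Z$ in $(\Delta\times C)\times I$ is a copy of $N\times C$. Suppose $\operatorname{Ind}Z\le3$. Then there is a partition $P$ in $Z$ between the preimages of the first pair of faces, with $\operatorname{Ind}P\le2$. There is also a partition $Q$ in $P$ between the preimages of the second pair, with $\operatorname{Ind}Q\le1$. Call their sides $U,V$ and $U',V'$.

The traces of these four sets on $N\times C$ are $\sigma$-compact, and their sections at each $c$ satisfy $(\dagger)$. Choose $c$ in the class of this quadruple, outside the four countable sets given by Lemma 1.3. Here we apply that lemma to $U,V$ in $Z$ and to $U',V'$ in $P$.

Write the $k$-th spike used for $O_c$ as $(g(k,l),t_{kl})_{l\in\omega}$, with tip $(g(k),t_k)$. By the choice of $c$, the sets $A_{i_k}\times\{(k,l)\}\times\{t_{kl}\}$ lie alternately in $U$ and $V$. Letting $l\to\infty$ gives
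$$A_{i_k}\times\{k\}\times\{t_k\}\subseteq P .$$
Again by the choice of $c$, this set lies in $U'$ or $V'$ whenever the corresponding tip does. Letting $k\to\infty$ gives $A_i\times\{\infty\}\times\Theta_i\subseteq Q$ for $i=0,1$.

Thus $Q$ contains either a copy of $A$ or the product of an arc with an interval. Both have $\operatorname{Ind}=2$, a contradiction. Hence $\operatorname{Ind}(X\times I)\ge\operatorname{Ind}Z\ge4$. ∎

## §4. Upper Bounds.

We finish by comparing our examples with what is possible in general. The following lemma is the argument behind Chatyrko's sum theorem [2]. Parts (a) and (c) of Theorem 4.2 are included for completeness, and we claim no novelty for them; for (a), compare [3, 4].

**4.1. Lemma.** Let $Z=A\cup B$ be compact, with $A,B$ closed, and let $z\in A\cap B$. Fix open neighborhood bases at $z$ in $A$ and in $B$. Then $z$ has arbitrarily small neighborhoods in $Z$ whose boundary is locally contained in $P_A\cup(A\cap B)$ or in $P_B\cup(A\cap B)$, where $P_A,P_B$ are relative boundaries of members of these bases. In particular, $\operatorname{ind}Z\le1+\max(\operatorname{ind}A,\operatorname{ind}B)$.

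**Proof.** Choose a small $U$ from the first base, and then a small $V$ from the second with $\overline V\cap A\subseteq U$. The set $V\cup(U\setminus B)$ is open in $Z$. Its boundary lies in $P_A\cup P_B\cup(A\cap B)$, and $P_A\cap P_B=\emptyset$. The last assertion follows because $\operatorname{ind}$ is local. ∎

**4.2. Theorem.** Let $X,Y$ be nonempty and compact, with $\operatorname{ind}X\le m$ and $\operatorname{ind}Y\le n$.

(a) $\operatorname{ind}(X\times Y)\le2(m+n)$.

(b) If $m=n=2$, then $\operatorname{ind}(X\times Y)\le5$.

(c) $\operatorname{ind}(X\times I)\le m+1$.

**Proof.** For (a), induct on $m+n$, applying Lemma 4.1 to boundaries of rectangles.

For (b), let $F,F'\subseteq X$ and $G\subseteq Y$ be closed with $\operatorname{ind}\le1$, and let $G_0\subseteq G$ be closed with $\operatorname{ind}\le0$. We prove three bounds, for all such sets. Each time we apply Lemma 4.1, with $A$ and $B$ the two terms of the union.

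*(i)* $\operatorname{ind}\big((F\times G)\cup(F'\times G_0)\big)\le2$. By Lemma 1.5, $\operatorname{ind}A\le2$. Using suitable rectangles in $A$, the same lemma gives $\operatorname{ind}(P_A\cup(A\cap B))\le1$. Also $P_B\cup(A\cap B)\subseteq B$, and $\operatorname{ind}B\le1$.

*(ii)* $\operatorname{ind}\big(((F\cup F')\times G)\cup(X\times G_0)\big)\le3$. By Lemma 4.1, $\operatorname{ind}A\le3$, and we may take $P_A$ locally contained in $F\times G$ or in $F'\times G$. Then $\operatorname{ind}(P_A\cup(A\cap B))\le2$ by (i). Also $\operatorname{ind}B\le2$.

*(iii)* $\operatorname{ind}\big((X\times G)\cup(F\times Y)\big)\le4$. Using suitable rectangles in $A$, the set $P_A\cup(A\cap B)$ lies in a set of the form in (ii). This also shows that $\operatorname{ind}A\le4$. The argument for $B$ is symmetric.

Now (b) follows from (iii).

For (c), given a continuous $g:X\to[0,\infty)$, let $D(g)=\{(x,t):|t|=g(x)\}\subseteq X\times\mathbb R$. Then $\operatorname{ind}D(g)\le\operatorname{ind}X$, by induction. Indeed, where $g>0$, $D(g)$ is locally homeomorphic to $X$. Where $g=0$, preimages of neighborhoods $U\subseteq X$ form a local base, with boundaries inside $D(g\restriction\partial U)$. Finally, the sets $\{(x,t):|t-t_0|<g(x)\}$ form a base for $X\times\mathbb R$, and their boundaries lie in translates of the sets $D(g)$. ∎

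So, for compact factors with $\operatorname{ind}=n$, the largest possible excess of $\operatorname{ind}(X\times Y)$ over $2n$ lies between $n-1$ and $2n$. The lower value is exact for $n=1,2$; we have not determined the exact value for $n\ge3$. By (c), Theorem 3.1 has no analogue for $\operatorname{ind}$, and the factor $I$ there raises $\operatorname{ind}$ by only one while raising $\operatorname{Ind}$ by at least two. We do not know whether $\operatorname{Ind}(X\times I)-\operatorname{Ind}X$ is unbounded over compact $X$ of finite $\operatorname{Ind}$.
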